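\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\bs}{\backslash}

\begin{document}
\title{A short proof of Kesten's theorem for uniformly recurrent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraczyk showed that a uniformly recurrent subgroup $H$ of a finitely generated group $G$ is amenable exactly when the Schreier graph $H\bs G$ and the Cayley graph of $G$ have the same spectral radius. We deduce this from one application of the Cauchy--Schwarz inequality and the fact that a continuous function on a compact space attains its minimum. The proof works for every symmetric generating probability measure on a countable group. The same estimate gives a sharp additive form of Fraczyk's inequality between the two spectral radii, and we recover his inequality from it.
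\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spectral radii and amenability}
Let $G$ be a countable group. By a \textbf{weight} we mean a non-negative function $u\in\ell^1(G)$ with $u(s)=u(s^{-1})$ for all $s$. For a subgroup $H$ of $G$, the formula
$$P_uf(C)=\sum_{s\in G}u(s)f(Cs),\qquad C\in H\bs G,$$
defines a self-adjoint operator on the real Hilbert space $\ell^2(H\bs G)$. Its norm, which is at most $\|u\|_1$, is denoted by $\rho(H\bs G,u)$, or by $\rho(G,u)$ when $H$ is trivial. Since $|\langle P_uf,f\rangle|\le\langle P_u|f|,|f|\rangle$, we have
\begin{equation}\label{e.top}
\rho(H\bs G,u)=\sup_{\|f\|=1}\langle P_uf,f\rangle=\max\operatorname{spec}(P_u).
\end{equation}

Throughout, $p$ is a fixed symmetric probability measure whose support generates $G$, and we abbreviate $\rho(H\bs G)=\rho(H\bs G,p)$ and $\rho(G)=\rho(G,p)$. When $p$ is uniform on a finite symmetric generating set, these are the spectral radii of the Schreier graph and of the Cayley graph. We shall use two classical facts. The first is the expression of the spectral radius by return probabilities \cite[Section 6.2]{LP},
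\begin{equation}\label{e.return}
\rho(H\bs G)=\lim_{n\to\infty}p^{*2n}(H)^{1/2n}.
\end{equation}
The second is Kesten's amenability criterion \cite{Kesten1,Kesten2}.

\begin{theorem}[Kesten]\label{t.Kesten}
A weight $u$ on $G$ satisfies $\rho(G,u)=\|u\|_1$ if and only if the subgroup generated by its support is amenable.
\end{theorem}

The criterion is usually stated for a probability measure whose support generates the whole group. The form above follows by scaling, because for $u$ supported in a subgroup $K$ the operator $P_u$ on $\ell^2(G)$ is a direct sum of copies of $P_u$ on $\ell^2(K)$.

Kesten also proved that a normal subgroup $H$ is amenable if and only if $\rho(H\bs G)=\rho(G)$. This fails for general subgroups, but Ab\'ert, Glasner and Vir\'ag \cite{AGV14} extended it to invariant random subgroups of finitely generated groups. We use neither of these results.

\subsection{The uniformly recurrent case}
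The set $\Sub_G$ of subgroups of $G$ is compact and metrizable in the Chabauty topology, which is the topology of pointwise convergence of indicator functions. The group acts on it by conjugation, $H^g=g^{-1}Hg$. Let $X_H$ be the closure of $\{H^g\mid g\in G\}$. Following Glasner and Weiss \cite{GW}, we call $H$ \textbf{uniformly recurrent} if every orbit in $X_H$ is dense in $X_H$. Our aim is a short proof of the following.

\begin{theorem}\label{t.main}
A uniformly recurrent subgroup $H$ of $G$ is amenable if and only if $\rho(H\bs G)=\rho(G)$.
\end{theorem}

For $p$ uniform on a finite symmetric generating set, this is Fraczyk's theorem \cite[Theorem 1.4]{Fra}. His proof starts from the count of classes of closed walks in \cite{AGV14} and turns it into an inequality involving the occupation measures of closed walks. He then shows that averages of these measures are asymptotically quasi-invariant, passes to a weak-$*$ limit on $\Sub_G$, and repeats the argument for larger and larger generating sets.

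None of these steps is needed here. A test function on $G$ gives a test function on $H\bs G$ by taking its $\ell^2$-norm on each coset. This yields
$$\exp\rho(H\bs G)-\exp\rho(G)\ \ge\ \min_{K\in X_H}\Delta(K),$$
where $\Delta$ is a continuous non-negative function on $\Sub_G$ that vanishes exactly at the amenable subgroups. The hard implication of Theorem \ref{t.main} can be read off from this.

\subsection{Sources of the argument}
Taking $\ell^2$-norms along fibres is an old device. It underlies Herz's majorization principle \cite{Herz}, and it is used to compare the bottoms of spectra under Riemannian coverings, for instance in \cite{BMP}. The idea that non-amenable loops in the Schreier graph produce a gain goes back to Kesten and to \cite{AGV14}, and Theorem \ref{t.ineq} below can be viewed as a quadratic form counterpart of the walk count in \cite{AGV14}. A related Riemannian result, in which non-amenability that is uniform over the translates of a compact domain forces a gap, was proved by Polymerakis \cite[Theorem 1.1]{Pol} using positive eigenfunctions and a Harnack inequality. What we add is to keep the diagonal term that the fibrewise estimate normally discards, and to apply the estimate to $\exp P_p$, which treats loops of all lengths at once.

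\subsection{Plan of the paper}
Section \ref{S.ineq} contains the basic estimate and Section \ref{S.urs} the proof of Theorem \ref{t.main}. Section \ref{S.walks} is not needed for that proof. There we derive the main technical inequality of \cite{Fra} from the same estimate. We do not revisit the application in \cite{Fra} to cycles in Ramanujan graphs.

\section{Comparison of the spectral radii}\label{S.ineq}

For a weight $u$ and a subgroup $K$ put $u_K=u\mathbf 1_K$ and
$$\Delta_u(K)=\|u_K\|_1-\rho(G,u_K)\ \ge 0.$$

\begin{theorem}\label{t.ineq}
Let $u$ be a weight and $H$ any subgroup of $G$. Every unit vector $f\in\ell^2(G)$ satisfies
\begin{equation}\label{e.form}
\langle P_uf,f\rangle+\sum_{g\in G}\Delta_u(H^g)f(g)^2\le\rho(H\bs G,u).
\end{equation}
In particular,
\begin{equation}\label{e.gap}
\rho(G,u)+\inf_{g\in G}\Delta_u(H^g)\le\rho(H\bs G,u).
\end{equation}
\end{theorem}

\begin{proof}
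For $C\in H\bs G$ let $f_C=f\mathbf 1_C$ and $F(C)=\|f_C\|$, so that $F$ is a unit vector in $\ell^2(H\bs G)$. Fix $C$ and let $K=\{s\in G\mid Cs=C\}$. Then $K=H^g$ for every $g\in C$. We separate the steps $s\in K$ from the others and apply Cauchy--Schwarz to the latter:
\begin{align*}
\sum_{g\in C}f(g)\,P_uf(g)
&=\langle P_{u_K}f_C,f_C\rangle+\sum_{s\notin K}u(s)\sum_{g\in C}f(g)f(gs)\\
&\le\rho(G,u_K)F(C)^2+\sum_{s\notin K}u(s)F(C)F(Cs)\\
&=F(C)\,P_uF(C)-\Delta_u(K)F(C)^2.
\end{align*}
Summing over $C$ bounds the left side of \eqref{e.form} by $\langle P_uF,F\rangle\le\rho(H\bs G,u)$. Taking the supremum over $f$ and using \eqref{e.top} gives \eqref{e.gap}.
\end{proof}

\section{The theorem for uniformly recurrent subgroups}\label{S.urs}

We apply Theorem \ref{t.ineq} to the weight
$$w=\sum_{n\ge0}\frac{p^{*n}}{n!},$$
which is positive at every element of $G$, and we write $\Delta=\Delta_w$. As $P_w=\exp P_p$, the spectral theorem and \eqref{e.top} give $\rho(H\bs G,w)=\exp\rho(H\bs G)$ for every subgroup $H$. So \eqref{e.gap} reads
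\begin{equation}\label{e.exp}
\exp\rho(H\bs G)-\exp\rho(G)\ \ge\ \inf_{g\in G}\Delta(H^g)\ \ge\ 0.
\end{equation}

\begin{lemma}\label{l.Delta}
The function $\Delta$ is continuous on $\Sub_G$, and $\Delta(K)=0$ if and only if $K$ is amenable.
\end{lemma}

\begin{proof}
If $K_n\to K$, then $|\Delta(K_n)-\Delta(K)|\le2\|w_{K_n}-w_K\|_1\to0$ by dominated convergence. The support of $w_K$ is $K$, so the second claim is Theorem \ref{t.Kesten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Suppose that $\rho(H\bs G)=\rho(G)$. By \eqref{e.exp} and compactness, $\Delta$ vanishes at some $K\in X_H$. Then $K$ is amenable, hence so are its conjugates, and $\Delta$ vanishes on the orbit of $K$. This orbit is dense in $X_H$. By continuity $\Delta(H)=0$, so $H$ is amenable.

The converse is well known and holds for all subgroups. We give the argument of \cite{Kesten1,AGV14} in the present notation. Let $H$ be amenable and put $q=p^{*2n}$. By Theorem \ref{t.Kesten} and since $0\le q_H\le q$,
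$$p^{*2n}(H)=\|q_H\|_1=\rho(G,q_H)\le\rho(G,q)=\rho(G)^{2n}.$$
Thus $\rho(H\bs G)\le\rho(G)$ by \eqref{e.return}, and the opposite inequality is part of \eqref{e.exp}.
\end{proof}

\begin{remark}
Uniform recurrence entered only through the density of the orbit of $K$. Hence for any subgroup $H$ with $\rho(H\bs G)=\rho(G)$, the set $X_H$ contains an amenable subgroup.
\end{remark}

\begin{remark}
The theorem of Ab\'ert, Glasner and Vir\'ag follows in the same way. Let $H$ be a random subgroup with conjugation invariant law. Take expectations in \eqref{e.form} with $u=w$, and then the supremum over $f$. This gives
$$\mathbb E[\exp\rho(H\bs G)]\ge\exp\rho(G)+\mathbb E[\Delta(H)].$$
So if $\rho(H\bs G)=\rho(G)$ almost surely, then $H$ is almost surely amenable.
\end{remark}

\section{Averages along closed walks}\label{S.walks}

In this section $p$ is uniform on a finite symmetric generating set $S$ with $d$ elements, and $H$ is an arbitrary subgroup. For even $N\ge2$ let $A(N)$ be the set of $\gamma=(s_1,\dots,s_N)\in S^N$ with $s_1\cdots s_N=1$, and write $\gamma(i)=s_1\cdots s_i$. The occupation measure of a uniformly chosen closed walk is
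$$\mu_N=\frac1{N|A(N)|}\sum_{\gamma\in A(N)}\sum_{i=1}^N\delta_{\gamma(i)}.$$
Let $k_g=|H^g\cap S|$, and let $r_g$ be the spectral radius of the Cayley graph of $\langle H^g\cap S\rangle$ with respect to $H^g\cap S$, with $r_g=1$ if $k_g=0$. Set
$$V(g)=\Delta_p(H^g)=\frac{k_g(1-r_g)}{d},\qquad J=\limsup_{n\to\infty}\int V\,d\mu_{2n}.$$

\begin{theorem}\label{t.walks}
We have $\rho(H\bs G)-\rho(G)\ge J$.
\end{theorem}

Equality holds for $H=G$. The use of the arithmetic--geometric mean inequality in the proof is borrowed from \cite{Fra}, where it is traced to \cite{AGV16}.

\begin{proof}
Fix $\lambda>\rho(H\bs G)$ and put $D=\lambda-V$. Applying \eqref{e.form} to point masses shows that $D\ge\lambda-\rho(H\bs G)>0$. Applying it to $|f|/\|f\|$ shows that $|\langle P_pf,f\rangle|\le\langle Df,f\rangle$ for all $f\in\ell^2(G)$. Hence the self-adjoint operator $T=D^{-1/2}P_pD^{-1/2}$ has norm at most $1$, and for even $N\geq 2$
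\begin{align*}
1\ge\langle T^N\delta_1,\delta_1\rangle
&=\frac1{d^N}\sum_{\gamma\in A(N)}\prod_{i=1}^N D(\gamma(i))^{-1}\\
&\ge\frac1{d^N}\sum_{\gamma\in A(N)}\Big(\frac1N\sum_{i=1}^ND(\gamma(i))\Big)^{-N}
\ge\frac{|A(N)|}{d^N}\Big(\int D\,d\mu_N\Big)^{-N}.
\end{align*}
The last two steps are the arithmetic--geometric mean inequality and the convexity of $t\mapsto t^{-N}$. Therefore
$$\lambda-\int V\,d\mu_N\ge\big(|A(N)|/d^N\big)^{1/N}.$$
The right side tends to $\rho(G)$ by \eqref{e.return}. Let $N\to\infty$ and then $\lambda\downarrow\rho(H\bs G)$.
\end{proof}

We finish by deducing \cite[Theorem 2.1]{Fra}.

\begin{corollary}[Fraczyk]
Let $I=\limsup_{n\to\infty}\int k_g(-\log r_g)\,d\mu_{2n}(g)$. Then
$$\log\rho(H\bs G)-\log\rho(G)\ge\frac{I}{d^2\rho(G)^2}.$$
\end{corollary}

\begin{proof}
If $d=1$ both sides vanish, so assume $d\ge2$. Put $a=d^{-1/2}$ and $c=(-\log a)/(1-a)$. We have $\rho(G)\ge\|P_p\delta_1\|=a$, and likewise $r_g\ge a$. Thus $r_g\in[a,1]$ and $\rho(H\bs G)/\rho(G)\in[1,1/a]$. The logarithm lies above its chords, so
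$$\log t\ge c(t-1)\ \text{ on }[a,1],\qquad \log t\ge ac(t-1)\ \text{ on }[1,1/a].$$
The first bound gives $I\le cdJ$. The second, with Theorem \ref{t.walks}, gives
$$\log\frac{\rho(H\bs G)}{\rho(G)}\ge\frac{acJ}{\rho(G)}\ge\frac{aI}{d\rho(G)}\ge\frac{I}{d^2\rho(G)^2},$$
where the last step uses $ad\rho(G)\ge a^2d=1$.
\end{proof}

\end{document}
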